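\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\bf Repeated Kronrod extensions of Gauss quadrature and analytic weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patterson's method builds nested quadrature rules by applying Kronrod's extension again and again to a Gauss rule. We study the problem of deciding for which weight functions this can be done indefinitely, with interlacing nodes and positive coefficients at every level.

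Our main result is that the process never stops for the weight $\sqrt{1-x^2}\,h(x)$, where $h$ is any positive analytic function on $[-1,1]$, provided the initial Gauss rule is large enough. Peherstorfer proved this in 1990 when $1/h$ is a polynomial, and for general analytic $h$ he obtained the first extension. We also show that the nodes of all the levels are the images of equispaced points under a single analytic map.

Analyticity is the sharp smoothness assumption. For a generic $h$ in $C^\infty$, or in any class defined by a subexponential decay of the Chebyshev coefficients, the process breaks down from every Gauss rule.
\end{abstract}

\noindent{\it (2020) AMS Mathematics Subject Classification}: 65D32, 42C05, 41A55.

\section{Introduction}\label{I}

Kronrod \cite{Kr} proposed adding $n+1$ nodes to the $n$-point Gauss rule, chosen so as to raise the degree of exactness to $3n+1$. Patterson \cite{Pa} iterated this construction and obtained nested rules with $n$, $2n+1$, $4n+3,\dots$ nodes, which are now a standard tool in automatic integration \cite{QP} and in sparse grids \cite{GG}. At each step the new nodes are the zeros of an orthogonal polynomial for a polynomial modification of the measure. The modified measure changes sign at every old node. Hence the new nodes need not be real, and the new coefficients need not be positive.

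The first step has an extensive theory (see the surveys \cite{Ga,No}). For the Legendre weight, Szeg\H{o} \cite{Sz35} proved that the nodes interlace and Monegato \cite{Mo78} that the coefficients are positive. Peherstorfer proved both properties for large $n$ and
\begin{equation}\label{MU}
d\mu(x)=\sqrt{1-x^2}\,h(x)\,dx, \qquad h>0 \ \text{ on } [-1,1],
\end{equation}
first when $h$ is analytic \cite{Pe90a} and later when $h\in C^2$ \cite{Pe92}.

Much less is known about the whole sequence. Monegato \cite{Mo76} gave two examples, of Chebyshev type, which can be extended repeatedly. Peherstorfer \cite{Pe90b} obtained unlimited repetition for the Bernstein--Szeg\H{o} weights, those of the form (\ref{MU}) with $1/h$ a polynomial. This is the most general published result of its kind that we know of, and it rests on closed formulas. It does not pass to other weights by approximation. The initial rule must grow with the degree of $1/h$, and we will see that infinite sequences are destroyed by exponentially small changes of the weight.

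We deal with three questions.
\begin{itemize}
\item Existence: does an infinite sequence exist for every analytic $h$? It does, starting from any sufficiently large Gauss rule (Theorem \ref{MAIN}), and from every Gauss rule if $h$ is close to a constant (Corollary \ref{ALLN}).
\item Structure: where are the nodes? They are exactly the images of equispaced points under an analytic map which does not depend on the level (Theorem \ref{ITER}).
\item Sharpness: is smoothness enough, as it is for one step? It is not. In every class of subexponential regularity, all the sequences of a generic weight are finite (Theorem \ref{GENERIC} and Corollary \ref{DICH}).
\end{itemize}
The Legendre weight corresponds to $h=(1-x^2)^{-1/2}$, which is singular at the endpoints. We do not decide whether its Patterson sequences are infinite.

The difficulty is that the oscillation of the node polynomials becomes exponentially uneven along the interval as the level grows. Estimates on a fixed ellipse, which suffice for one step, then lose too much. We work instead on level curves of a function attached to the current rule. On such a curve the extension problem is a small perturbation of the identity, and the curves of consecutive levels are so close that the total loss of domain is finite.

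Several ingredients are not new. The squaring rule that we perturb is the mechanism behind \cite{Pe90b}, and the relation between positive rules and monotone phases is classical (see \cite{Pe08} and its references). Solving an orthogonality problem by a Neumann series on a displaced contour is standard in Riemann--Hilbert analysis \cite{DZ,MMS}. Iterating on shrinking domains is the familiar device of analytic Newton schemes.

Section \ref{K} reduces one extension to a linear system on an annulus. Section \ref{P} solves this system at all levels. Section \ref{S} contains the results on sharpness. We first fix the terminology.

We write $\PP_m$ for the real polynomials of degree at most $m$, and $T_m$, $U_m$ for the Chebyshev polynomials. Let $\mu$ be a finite positive measure on $[-1,1]$ with infinite support, and let $p_n$ be its monic orthogonal polynomials. Let $P$ be monic of degree $M-1\geq1$, with simple zeros in $(-1,1)$. A {\it Stieltjes polynomial} of $P$ is a monic polynomial $E$ of degree $M$ such that
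\begin{equation}\label{ORT}
\int PEq\,d\mu=0, \qquad q\in\PP_{M-1}.
\end{equation}
When $PE$ has simple zeros, (\ref{ORT}) says that the interpolatory rule on these zeros is exact on $\PP_{3M-2}$. We call $PE$ a {\it positive extension} of $P$ if $E$ has one zero in each of the $M$ open intervals into which the zeros of $P$ divide $(-1,1)$, and this rule has positive coefficients.

The {\it Patterson sequence} of $P$ starts with $P_0=P$, and $P_{k+1}$ is the positive extension of $P_k$ as long as there is one. Thus $\deg P_k=M_k-1$, where $M_k=2^kM$. The classical case is $P=p_n$, $M=n+1$.

We use the variables
$$
\zeta=\theta+is, \qquad z=e^{i\zeta}, \qquad x=\cos\zeta=\tfrac12(z+z^{-1}),
$$
and identify functions of $z$ with $2\pi$-periodic functions of $\zeta$. Primes denote derivatives in $\zeta$, except for polynomials in $x$. The unit circle $\T$ is $\{s=0\}$. We set $f_*(z)=f(1/z)$ and say that $f$ is {\it symmetric} if $f_*=f$. We say that $f$ is {\it real} if $f(\bar z)=\overline{f(z)}$, in which case $f_*=\bar f$ on $\T$.

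A {\it profile} is an even, $2\pi$-periodic $C^1$ function $\gamma(\theta)$ with $|\gamma'|\leq1$. The set $\{s\geq\gamma\}$ is understood to contain $z=0$, and $\{s\leq\gamma\}$ to contain $z=\infty$. For a closed set $Y$ bounded by graphs of profiles, $\cA(Y)$ is the space of real functions which are continuous on $Y$ and analytic inside, with the supremum norm $\|\cdot\|_Y$. The letter $C$ denotes absolute constants.

\section{Kronrod extensions and functions on an annulus}\label{K}

We begin with a fact valid for any measure, which shows that Patterson sequences are well defined.

\begin{lem}\label{UNIQ}
If $P$ has a positive extension $PE$, then the linear system $(\ref{ORT})$ for the coefficients of $E$ is nonsingular.
\end{lem}

\begin{proof}
Let $g\in\PP_{M-1}$ satisfy $\int Pgq\,d\mu=0$ for all $q\in\PP_{M-1}$. Let $y$ be a zero of $E$, with quadrature coefficient $\lambda>0$, and take $q=E/(x-y)$. The extended rule gives $\lambda P(y)g(y)E'(y)=0$. So $g$ has $M$ zeros, and $g=0$.
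\end{proof}

Until the end of Section \ref{P}, $\mu$ has the form (\ref{MU}) with $h$ analytic on $[-1,1]$. We regard $h$ also as a symmetric function of $z$ near $\T$.

\begin{defn}
Let $R$ be real and analytic in a neighbourhood of $|z|\leq1$, and vanish at $z=0$. We say that $R$ {\it represents} the real polynomial $P$ if, for some real $\kappa\neq0$,
\begin{equation}\label{REP}
(z^{-1}-z)\,P\,h=\kappa\,(R_*-R) \qquad\text{on } \T.
\end{equation}
\end{defn}

The function $R$ is a multiple of the function of the second kind of $P$. It contains all the information that we need about the rule.

\begin{lem}\label{PHASE}
Let $R$ represent a polynomial $P$ of degree $M-1$.
\begin{itemize}
\item[(i)] $R=O(z^L)$ at $z=0$ iff $P$ is orthogonal to $\PP_{L-2}$ with respect to $\mu$.
\item[(ii)] Suppose that $R=|R|e^{i\varphi(\theta)}\neq0$ on $\T$, with $\varphi(0)=0$, $\varphi(\pi)=M\pi$ and $\varphi'>0$. Then the zeros of $P$ are $x_j=\cos\theta_j$, where $\varphi(\theta_j)=j\pi$, $0<j<M$. The interpolatory rule on them has the coefficients
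\begin{equation}\label{COEF}
\lambda_j=\frac{\pi\,(1-x_j^2)\,h(x_j)}{\varphi'(\theta_j)}>0 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Relation (\ref{REP}) reads
\begin{equation}\label{IM}
\sin\theta\,P(\cos\theta)\,h(\cos\theta)=\kappa\,\im R(e^{i\theta}).
\end{equation}
If $R=\sum_{l\geq1}c_lz^l$, this gives $\kappa c_l=\frac2\pi\int PU_{l-1}\,d\mu$, which proves (i). It also locates the zeros in (ii). Since $(x-y)^{-1}=2\sum_{l\geq1}U_{l-1}(y)z^l$ for $|z|<1$, we have
\begin{equation}\label{CAUCHY}
\int\frac{P(y)}{x-y}\,d\mu(y)=\pi\kappa R(z).
\end{equation}
Letting $x\to x_j$ vertically from below, we get $\lambda_jP'(x_j)=-\pi\kappa R(e^{i\theta_j})$. The derivative of (\ref{IM}) at $\theta_j$ is $-(1-x_j^2)P'(x_j)h(x_j)=\kappa R(e^{i\theta_j})\varphi'(\theta_j)$. The two identities yield (\ref{COEF}).
\end{proof}

We will need the Laurent decomposition on thin annuli which are not circular. A crude bound is enough.

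\begin{lem}\label{SPLIT}
Let $\gamma_1,\gamma_2$ be profiles with $\gamma_2-\gamma_1\geq\delta$, where $0<\delta\leq1$, and let $Y=\{\gamma_1\leq s\leq\gamma_2\}$. Every $f\in\cA(Y)$ has a unique decomposition $f=f_++f_-$ with $f_+\in\cA(\{s\geq\gamma_1\})$ vanishing at $z=0$ and $f_-\in\cA(\{s\leq\gamma_2\})$. On their domains, $|f_\pm|\leq C\delta^{-1}\|f\|_Y$.
\end{lem}

\begin{proof}
Existence follows from Cauchy's formula and uniqueness from Liouville's theorem. Uniqueness also shows that $f_\pm$ are real. Integrating over one period,
$$
f_+(\zeta)=\frac1{2\pi}\int_{s=\gamma_1}f(\xi)\,\frac{e^{i(\zeta-\xi)}}{1-e^{i(\zeta-\xi)}}\,d\xi .
$$
The kernel is bounded by $C(1+1/\mathrm{dist}(\zeta-\xi,2\pi\Z))$, and the distance between the two graphs is at least $\delta/2$. This bounds $f_+$, and hence $f_-=f-f_+$, on $s=\gamma_2$. The maximum principle then bounds $f_-$ on its whole domain. Thus $f_+$ is bounded on $s=\gamma_1$, and the maximum principle applies to it as well.
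\end{proof}

Given a profile $\gamma\geq\delta$, we put
$$
\Omega=\{|s|\leq\gamma\}, \qquad \Sigma=\{\gamma-\delta\leq s\leq\gamma\}.
$$
For $f\in\cA(\Omega)$ we take its decomposition on $\Sigma$ and define
$$
\cS f=f_-+(f_-)_*-f_-|_{z=\infty}\in\cA(\Omega).
$$
This operator has three properties:
\begin{itemize}
\item[(S1)] $\cS f$ is symmetric.
\item[(S2)] $f-\cS f$ extends to an element of $\cA(\{s\geq-\gamma\})$ which vanishes at $z=0$.
\item[(S3)] $\|\cS f\|_\Omega\leq C\delta^{-1}\|f\|_\Sigma$.
\end{itemize}
For (S2), note that $f-\cS f=f_+-(f_-)_*+f_-|_{z=\infty}$ on $\Sigma$.

Suppose now that $P$ has degree $M-1$ and is represented by a function which on $\T$ has the form
\begin{equation}\label{FORM}
R=z^Me^{a_*+b}, \qquad a,b\in\cA(\{s\geq-\gamma\}).
\end{equation}
We attach to it the following functions, which have no zeros in $\Omega$:
\begin{equation}\label{G}
\Phi=z^{-M}e^{a-b}, \quad \omega=\Phi R=e^{a+a_*}, \quad G=\omega\Phi_*=z^Me^{a+2a_*-b_*}, \quad B=\frac{\Phi_*}{\Phi}=\frac{G}{G_*}.
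\end{equation}
The next result expresses the extension problem in terms of $G$ alone.

\begin{prop}\label{ALG}
Let $u,c\in\cA(\Omega)$ solve
\begin{equation}\label{SYS}
u=1-\cS\Bigl(uB+\frac{c}{G_*}\Bigr), \qquad c=-\cS(uG).
\end{equation}
Then $P$ has a Stieltjes polynomial $E$, and $PE$ is represented by a function which on $\T$ is given by
\begin{equation}\label{SQUARE}
\hat R=\Bigl(u+\frac cG\Bigr)\,e^{-b-b_*}\,R^2 .
\end{equation}
\end{prop}

\begin{proof}
By (S1), $u$ and $c$ are symmetric. By (S2), the functions
$$
V=u+uB+\frac c{G_*}, \qquad D=uG+c
$$
extend to $\{s\geq-\gamma\}$, with $V=1$ and $D=0$ at $z=0$. Since $G_*=\omega\Phi$, the function
$$
F=\Phi V=u\,(\Phi+\Phi_*)+\frac c\omega
$$
is symmetric on $\Omega$. Its only singularity in $|z|\leq1$ is a pole of order exactly $M$ at the origin. Therefore $F$ is a symmetric Laurent polynomial, that is, a nonzero real multiple of a monic polynomial $E(x)$ of degree $M$.

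Let $\hat R=D/\Phi$. It is analytic in a neighbourhood of $|z|\leq1$, and $\hat R=O(z^{M+1})$. Using $\omega B=G/\Phi$ we find $FR=\omega V=\omega u+\hat R$. As $F$ and $\omega u$ are symmetric,
$$
F\,(R_*-R)=(FR)_*-FR=\hat R_*-\hat R .
$$
So $\hat R$ represents $PE$, and Lemma \ref{PHASE} (i) gives (\ref{ORT}). Finally, $G/\Phi=e^{-b-b_*}R^2$, which is (\ref{SQUARE}).
\end{proof}

\begin{rem}\label{BS}
Let $h=1/(\rho\rho_*)$, where $\rho$ is a real polynomial of degree $m\leq M/2$ without zeros in $|z|\leq1$ and with $\rho(0)>0$. Then $p_{M-1}$ is represented by $z^M/\rho$. At every level $G$ and $B$ are analytic in the disk and vanish at the origin, so $u=1$ and $c=0$ solve (\ref{SYS}). We recover Peherstorfer's sequence \cite{Pe90b},
$$
\sin\theta\,P_k(\cos\theta)\propto\im\,(z^M\rho_*)^{2^k}.
$$
The amplitude $|\rho|^{2^k}$ displays the uneven oscillation mentioned in the introduction.
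\end{rem}

\section{Infinite Patterson sequences}\label{P}

System (\ref{SYS}) is easy to solve when the maximum of $|G|$ on $\Sigma$ is much smaller than the minimum of $|G_*|$ there. Formula (\ref{SQUARE}) is then useful only where $|G|$ dominates $c$, whose size is governed by that same maximum. To give up as little of $\Omega$ as possible, we make $|G|$ constant on the curve $s=\gamma$.

\subsection{The inductive step}

\begin{defn}
Let $\alpha,\beta\geq0$ and let $\gamma>0$ be a profile. A monic polynomial of degree $M-1$ is {\it of type} $(\alpha,\beta,\gamma)$ if it is represented by a function (\ref{FORM}) such that
\begin{itemize}
\item[(i)] $a$ and $b$ are analytic in a neighbourhood of $\{s\geq-\gamma\}$,
\item[(ii)] $|a'|\leq\alpha M$ and $|b|+|b'|\leq\beta$ on $\Omega$,
\item[(iii)] $|G|$ is constant on the curve $s=\gamma$.
\end{itemize}
\end{defn}

The phase of such a polynomial is
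\begin{equation}\label{PHI}
\varphi(\theta)=M\theta+\im(a_*+b)(e^{i\theta}).
\end{equation}
It satisfies $\varphi(0)=0$, $\varphi(\pi)=M\pi$ and $\varphi'\geq M-\alpha M-\beta$. Hence Lemma \ref{PHASE} (ii) applies whenever $\alpha+\beta/M<1$.

\begin{prop}\label{STEP}
There is an absolute constant $M^*$ with the following property. Let $M\geq M^*$ and $\ell=(\log M)/M$. Let $P$ have degree $M-1$ and type $(\alpha,\beta,\gamma)$, with
\begin{equation}\label{HYP}
\alpha\leq\tfrac1{10}, \qquad 2\beta+1\leq\log M, \qquad \gamma\geq100\,\ell .
\end{equation}
Then $P$ has a positive extension, which is of type $(\hat\alpha,\hat\beta,\hat\gamma)$ with
$$
\hat\alpha=\alpha+\frac{\beta+1}{2M}, \qquad \hat\beta=\beta+\frac1M, \qquad \gamma-67\ell\leq\hat\gamma\leq\gamma .
$$
The function $\hat a$ of the extension satisfies $|\hat a'-2a'|\leq\beta+1$ on $\{|s|\leq\hat\gamma\}$.
\end{prop}

\begin{proof}
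We enlarge $M^*$ as needed, and we take $\delta=1/M$ in the definition of $\Sigma$ and $\cS$.

\smallskip
{\it Size of $G$.} By (\ref{G}), on $\Omega$ we have $G'/G=iM(1+g)$ with $|g|\leq3\alpha+\beta/M\leq\frac12$. Hence
\begin{equation}\label{GRAD}
-\tfrac32M\leq\partial_s\log|G|\leq-\tfrac12M, \qquad \bigl|\partial_\theta\log|G|\bigr|\leq\tfrac12M .
\end{equation}
Let $A$ be the value of $|G|$ on $s=\gamma$. Integrating in $s$,
\begin{equation}\label{SIZE}
A\,e^{M(\gamma-s)/2}\leq|G|\leq A\,e^{3M(\gamma-s)/2} \qquad\text{on } \Omega .
\end{equation}
On $\Sigma$ we have $s\geq0$, and $G_*(\zeta)=G(-\zeta)$. Since $\gamma$ is even and $M\gamma\geq100\log M$, it follows that
\begin{equation}\label{BAND}
\|G\|_\Sigma\leq5A, \qquad \|1/G_*\|_\Sigma\leq A^{-1}M^{-50}, \qquad \|B\|_\Sigma\leq5M^{-50}.
\end{equation}

\smallskip
{\it Solution of the system.} Eliminating $c$, system (\ref{SYS}) becomes
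$$
u=1+\mathcal Lu, \qquad \mathcal Lu=-\cS(uB)+\cS\Bigl(\frac{\cS(uG)}{G_*}\Bigr).
$$
By (S3) and (\ref{BAND}), the norm of $\mathcal L$ on $\cA(\Omega)$ is at most $CM^{-48}$. So there is a solution, and it satisfies
\begin{equation}\label{UC}
\|u-1\|_\Omega\leq CM^{-48}, \qquad \|c\|_\Omega\leq CMA .
\end{equation}
Let $E$ and $\hat R$ be given by Proposition \ref{ALG}.

\smallskip
{\it The new factorization.} On $\Omega_1=\{|s|\leq\gamma-20\ell\}$ we have $|G|\geq AM^{10}$ by (\ref{SIZE}). Together with (\ref{UC}), this shows that the principal logarithm
$$
\tau=\log(u+c/G)
$$
belongs to $\cA(\Omega_1)$, with $|\tau|\leq CM^{-9}$. Lemma \ref{SPLIT} on $\Omega_1$, with $\delta=1/M$, gives $\tau=\tau_++\tau_-$ with $|\tau_\pm|\leq CM^{-8}$. Every disk of radius $\ell/2$ in the variable $\zeta$ centred in $\Omega_2=\{|s|\leq\gamma-21\ell\}$ lies in $\Omega_1$. Thus $|\tau_\pm'|\leq CM^{-7}$ on $\Omega_2$. Define
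$$
\hat a=2a-b+(\tau_-)_*, \qquad \hat b=b+\tau_+ .
$$
These functions are real and analytic in $\{s>-\gamma+20\ell\}$, and (\ref{SQUARE}) becomes $\hat R=z^{2M}e^{\hat a_*+\hat b}$. On $\Omega_2$,
$$
|\hat a'-2a'|\leq\beta+1, \qquad |\hat a'|\leq2M\hat\alpha, \qquad |\hat b|+|\hat b'|\leq\hat\beta .
$$

\smallskip
{\it The new curve.} The function $\hat G=z^{2M}e^{\hat a+2\hat a_*-\hat b_*}$ satisfies
$$
\hat G=G^2\exp\bigl(-b-b_*+(\tau_-)_*+2\tau_--(\tau_+)_*\bigr).
$$
On $\Omega_2$ the exponent has modulus at most $2\beta+1\leq\log M$. So (\ref{SIZE}) gives
$$
|\hat G|\leq A^2M^{64}\ \text{ on } s=\gamma-21\ell, \qquad |\hat G|\geq A^2M^{66}\ \text{ on } s=\gamma-67\ell .
$$
Both curves lie in $\Omega_2\cap\{s>0\}$. Moreover $3\hat\alpha+\hat\beta/(2M)\leq\frac12$, so $\hat G$ satisfies (\ref{GRAD}) on $\Omega_2$ with $2M$ in place of $M$. Hence for each $\theta$ there is exactly one value $s=\hat\gamma(\theta)$ between the two curves at which $|\hat G|=A^2M^{65}$. By the implicit function theorem and (\ref{GRAD}), $\hat\gamma$ is $C^1$ with $|\hat\gamma'|\leq1$. It is even because $\hat G$ is real. This proves that $PE$ is of type $(\hat\alpha,\hat\beta,\hat\gamma)$.

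\smallskip
{\it Positivity and interlacing.} Lemma \ref{PHASE} (ii) applies to both $P$ and $PE$. So $PE$ has $2M-1$ simple zeros in $(-1,1)$, and its rule has positive coefficients. Since $e^{-b-b_*}>0$ on $\T$, formula (\ref{SQUARE}) gives $\hat\varphi=2\varphi+\im\tau$ for the phases. At the $j$-th zero of $P$ we have $\varphi=j\pi$. There $\hat\varphi$ is a multiple of $\pi$, because this point is also a zero of $PE$. As $|\tau|<\pi$, we must have $\hat\varphi=2j\pi$. Thus the zeros of $P$ are the zeros of $PE$ with even index, which is the required interlacing.
\end{proof}

\subsection{Iteration}

The losses in Proposition \ref{STEP} are summable as $M$ doubles. This leads to a criterion which involves only the initial rule.

\begin{thm}\label{ITER}
Let $M$ exceed a suitable absolute constant. Let $P$ have degree $M-1$ and type $(\alpha,\beta,\gamma)$, with
$$
\alpha\leq\tfrac1{20}, \qquad 2\beta+3\leq\log M, \qquad \gamma\geq300\,\frac{\log M}M .
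$$
Then the Patterson sequence of $P$ is infinite. Moreover, there is an increasing analytic diffeomorphism $\psi$ of $[0,\pi]$ such that, for every $k\geq0$ and $0<j<M_k$, the nodes and coefficients of the $k$-th rule are
\begin{equation}\label{NODES}
x_{k,j}=\cos\psi\Bigl(\frac{j\pi}{M_k}\Bigr), \qquad
\lambda_{k,j}=\frac{\pi}{M_k}\,\psi'\Bigl(\frac{j\pi}{M_k}\Bigr)(1-x_{k,j}^2)\,h(x_{k,j})\bigl(1+O(M_k^{-1})\bigr),
\end{equation}
with an error term uniform in $j$.
\end{thm}

\begin{proof}
Suppose that Proposition \ref{STEP} has been applied $k$ times. Adding up the losses, $P_k$ is of type $(\alpha_k,\beta_k,\gamma_k)$ with
$$
\beta_k\leq\beta+\frac2M\leq\beta+1, \qquad \alpha_k\leq\alpha+\frac{\beta+2}M\leq\frac1{10},
$$
$$
\gamma_k\geq\gamma-67\sum_{i\geq0}\frac{\log M_i}{M_i}=\gamma-134\,\frac{\log 2M}M\geq\frac\gamma2 .
$$
So (\ref{HYP}) holds at level $k$, and the proposition applies again. The sequence is therefore infinite.

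Let $a_k$ and $\varphi_k$ be the function $a$ and the phase of $P_k$. On the strip $|s|\leq\frac12\min\gamma$ we have
$$
\Bigl|\frac{a_{k+1}'}{M_{k+1}}-\frac{a_k'}{M_k}\Bigr|\leq\frac{\beta+2}{2M_k}.
$$
The phase (\ref{PHI}) extends analytically to this strip, because $\im f=(f-f_*)/2i$ on $\T$ for real $f$. Hence $\varphi_k/M_k$ converges there to an analytic function $\vartheta$, and $\varphi_k'/M_k=\vartheta'+O(M_k^{-1})$. On the real line $\vartheta'\geq\frac9{10}$, while $\vartheta(0)=0$ and $\vartheta(\pi)=\pi$. Let $\psi=\vartheta^{-1}$.

If $\cos\theta$ is the $j$-th node of level $k$, interlacing gives $\varphi_m(\theta)/M_m=j\pi/M_k$ for all $m\geq k$. Letting $m\to\infty$ we get $\vartheta(\theta)=j\pi/M_k$, which is the formula for the nodes. The formula for the coefficients follows from (\ref{COEF}).
\end{proof}

For the applications we give a version in which no curve has to be found.

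\begin{cor}\label{START}
Given $0<r\leq1$ and $K>0$, there is a number $M(r,K)$ with the following property. Let $M\geq M(r,K)$, and let a monic polynomial of degree $M-1$ be represented by $z^Me^f$, where $f\in\cA(\{|s|\leq r\})$ and $|f|\leq K$. Then the conclusions of Theorem \ref{ITER} hold for it.
\end{cor}

\begin{proof}
Take $a=(f_-)_*$ and $b=f_+$. By Lemma \ref{SPLIT} and Cauchy's estimates, $|a|+|a'|+|b|+|b'|\leq\beta$ on $|s|\leq r/2$, where $\beta$ depends only on $r$ and $K$. For large $M$, (\ref{GRAD}) holds on this strip, and $|\log|G|+Ms|\leq3\beta$. So the level set $|G|=e^{-Mr/4}$ in the strip is the graph of a profile $\gamma$ with $|\gamma-r/4|\leq3\beta/M$. The polynomial is of type $(\beta/M,\beta,\gamma)$, and Theorem \ref{ITER} applies once $M$ is large.
\end{proof}

\subsection{Gauss rules}

We can now prove the main result.

\begin{thm}\label{MAIN}
Let $d\mu=\sqrt{1-x^2}\,h(x)\,dx$, with $h$ positive and analytic on $[-1,1]$. There is $n_0$ such that the Patterson sequence of the $n$-point Gauss rule is infinite for every $n\geq n_0$. Its nodes and coefficients are given by $(\ref{NODES})$, with $M_k=2^k(n+1)$ and a map $\psi$ depending on $h$ and $n$.

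If $\log h\in\cA(\{|s|\leq r\})$ and $|\log h|\leq K$ on this strip, then $n_0$ depends only on $r$ and $K$.
\end{thm}

\begin{proof}
Such $r\leq1$ and $K$ exist for every $h$ as in the statement. The implied constants below depend only on them. Since $\log h$ is symmetric, Lemma \ref{SPLIT} gives $\log h=-g-g_*$ with $g\in\cA(\{s\geq-r\})$ and $g=O(1)$. Put $\rho=e^g$, $M=n+1$ and $B_0=z^{2M}\rho_*/\rho$.

Take decompositions on the band $r/2\leq s\leq r$, where $B_0=O(e^{-Mr})$. The operator $W\mapsto((B_0W)_-)_*$ on $\cA(\{s\geq-r\})$ then has norm $O(e^{-Mr})$. So, for large $M$, there is a function $W=1+O(e^{-Mr})$ in this space such that
$$
W_*=1+(B_0W)_- .
$$
The function $V=W_*-B_0W$ equals $1-(B_0W)_+$ on the band. It therefore extends to $\{s\geq-r\}$, with value $1$ at $z=0$. For $R=z^MW/\rho$ we obtain
$$
\frac{R_*-R}h=z^{-M}\rho\,V .
$$
The left-hand side changes sign under $z\mapsto1/z$. The only singularity of the right-hand side in $|z|\leq1$ is a pole of order $M$ at the origin. Hence both sides equal a nonzero real multiple of $(z^{-1}-z)P(x)$, with $P$ monic of degree $n$.

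Thus $R$ represents $P$. Since $R=O(z^M)$, Lemma \ref{PHASE} (i) shows that $P=p_n$. Finally $R=z^Me^f$ with $f=\log W-g=O(1)$, and Corollary \ref{START} applies.
\end{proof}

Near the Chebyshev weight there is no restriction on $n$. In particular, the usual sequence with $1,3,7,15,\dots$ nodes is infinite.

\begin{cor}\label{ALLN}
For each $0<r\leq1$ there is $\varepsilon>0$ such that, if $\log h\in\cA(\{|s|\leq r\})$ and $|\log h|\leq\varepsilon$ on this strip, then the Patterson sequence of $p_n$ is infinite for every $n\geq1$.
\end{cor}

\begin{proof}
Theorem \ref{MAIN} with $K=1$ leaves finitely many values of $n$. Fix one of them, and choose $k$ with $M_k\geq M(r,1)$. For $h=1$ the sequence is $P_i=2^{1-M_i}U_{M_i-1}$, because $U_{2M-1}=2T_MU_{M-1}$. By Lemma \ref{UNIQ}, for $h$ near $1$ the polynomials $P_0,\dots,P_k$ still exist, depend continuously on $h$, and are successive positive extensions. The function
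$$
R=-2^{M_k-1}\bigl((z^{-1}-z)P_k\,h\bigr)_+
$$
represents $P_k$. It depends continuously on $h$ in $\cA(\{|s|\leq r\})$, and equals $z^{M_k}$ for $h=1$. So Corollary \ref{START} applies to $P_k$ when $\varepsilon$ is small.
\end{proof}

\begin{rem}
The initial rule need not be Gaussian. The zeros of $U_{M-1}$, which are the nodes of Fej\'er's second rule, can be used for any analytic $h>0$ if $M$ is large. Indeed, take $\gamma=r$ and $\delta=r/4$. By (S1) and (S2), $R=z^Mh-\cS(z^Mh)$ represents $U_{M-1}$. By (S3), $R=z^Mh\,(1+O(e^{-Mr/4}))$ on $|s|\leq r/2$, and Corollary \ref{START} applies.
\end{rem}

\begin{rem}
The other three weights of Chebyshev type are covered by adding endpoints. Adjoin $1$, $-1$ or both to the zeros of $P_k$, and use the measure $d\mu/(1-x)$, $d\mu/(1+x)$ or $d\mu/(1-x^2)$ respectively. This gives the repeated Kronrod extensions of the Radau and Lobatto rules. The interior coefficients are the $\lambda_{k,j}$ divided by the same factors. By (\ref{CAUCHY}) and (\ref{IM}), the Radau coefficient at $1$ is
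$$
\frac1{P_k(1)}\int\frac{P_k(y)}{1-y}\,d\mu(y)=\frac{\pi h(1)}{\varphi_k'(0)}>0,
$$
and the Lobatto coefficient is half of this. The point $-1$ is treated in the same way. So these sequences are also infinite and positive.
\end{rem}

\section{Sharpness of the analyticity assumption}\label{S}

In this section $\mu$ is again an arbitrary measure. We show that the existence of many extensions confines certain moments of $\mu$ to exponentially short intervals, and deduce that Theorem \ref{MAIN} fails in the larger smoothness classes.

\subsection{Rigidity of the moments}

We allow zeros to coincide and coefficients to vanish in the next lemma, so that it can be applied to limits of positive extensions.

\begin{lem}\label{RIGID}
Let $\mu$ and $\tilde\mu$ have the same moments up to degree $3M-3$. Let $P$ be monic of degree $M-1$, and let $E,\tilde E$ be monic of degree $M$, with zeros in $[-1,1]$ which weakly interlace those of $P$. Suppose that $\mu$ and $\tilde\mu$ have rules with nonnegative coefficients, exact on $\PP_{3M-2}$, on the zeros of $PE$ and $P\tilde E$ respectively. Then, for every $x\notin\R$,
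$$
\Bigl|\int y^{3M-2}\,d(\mu-\tilde\mu)(y)\Bigr|\leq C_x\,\mu([-1,1])\,|P(x)|^3,
$$
where $C_x$ depends only on $x$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the difference of the two rules, and let $F=PE\tilde E$. As a polynomial in $y$, the quotient $(F(x)-F(y))/(x-y)$ is monic of degree $3M-2$. So $\Lambda$ maps it to the integral in the statement. On the other hand, $F$ vanishes at all the nodes. Hence the same number equals $F(x)\,\Lambda[(x-y)^{-1}]$, whose modulus is at most $2\mu([-1,1])\,|F(x)|/|\im x|$.

Let $y_0\leq x_1\leq y_1\leq\dots\leq x_{M-1}\leq y_{M-1}$ be the zeros of $E$ and $P$. We have $\log|x-y_i|-\log|x-x_i|\leq(y_i-x_i)/|\im x|$, and the differences $y_i-x_i$ add up to at most $2$. Therefore $|E(x)|\leq(|x|+1)\,e^{2/|\im x|}\,|P(x)|$. The same bound holds for $\tilde E$.
\end{proof}

The natural size of the moment difference in Lemma \ref{RIGID} is $2^{-3M}$. The bound is exponentially smaller than this unless the nodes are those of Chebyshev.

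\begin{lem}\label{SMALL}
Let $(P_k)$ be an infinite Patterson sequence such that $P_0$ is not a multiple of $U_{M_0-1}$. Then there are $x\notin\R$ and $0<\varepsilon<1$ with $|P_k(x)|\leq(\varepsilon/2)^{M_k}$ for all large $k$.
\end{lem}

\begin{proof}
Write the zeros of $P_k$ as $\cos\theta_{k,j}$, with $\theta_{k,j}\in(0,\pi)$ increasing in $j$. By interlacing, $\theta_{k+1,2j}=\theta_{k,j}$. So there is a nondecreasing function $\psi\colon[0,\pi]\to[0,\pi]$ with $\psi(j\pi/M_k)=\theta_{k,j}$ for all $k$ and $j$. For $0<|z|<1$, convergence of Riemann sums gives
$$
\lim_{k\to\infty}\frac{\log|P_k(x)|}{M_k}=\frac1\pi\int_0^\pi\log|x-\cos\psi(t)|\,dt=-\log2-\log|z|+v(z),
$$
where
$$
v(z)=-\frac2\pi\,\re\sum_{m\geq1}\frac{z^m}m\int_0^\pi\cos m\psi(t)\,dt .
$$
The function $v$ is harmonic in the unit disk and $v(0)=0$.

If the lemma were false, then $v(z)\geq\log|z|$ for all nonreal $z$, and by continuity for all $z\neq0$. The minimum principle on circles of radius tending to $1$ gives $v\geq0$, and so $v\equiv0$. Then $\psi$ preserves Lebesgue measure on $[0,\pi]$. Being nondecreasing, it is the identity on $(0,\pi)$. Thus $\theta_{0,j}=j\pi/M_0$, which was excluded.
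\end{proof}

\subsection{Generic smooth weights}

Fix a finite positive measure $\mu_0$ on $[-1,1]$ with infinite support, and let $q_m$ be its orthonormal polynomials, with leading coefficients $\kappa_m>0$. Let $X$ be a real Fr\'echet space which contains the polynomials and is continuously embedded in $C[-1,1]$. We denote by $X_+$ the open set of its strictly positive elements.

\begin{thm}\label{GENERIC}
Suppose that
\begin{equation}\label{SUB}
\varepsilon^mq_m\to0 \ \text{ in } X \qquad\text{for every } 0<\varepsilon<1 .
\end{equation}
For $n\geq1$, let $\cG_n$ be the set of $h\in X_+$ such that the $n$-point Gauss rule of $h\,d\mu_0$ has an infinite Patterson sequence. Then $\cG_n$ is nowhere dense. Consequently, for $h$ in a residual subset of $X_+$, the Patterson sequence of every Gauss rule is finite.
\end{thm}

\begin{proof}
Suppose that $\cG_n$ is dense in a nonempty open set $\cU\subset X_+$. The equation $\int U_nh\,d\mu_0=0$ defines a proper closed subspace of $X$, so we can choose $h\in\cU\cap\cG_n$ outside it. The sequence $(P_k)$ of $h\,d\mu_0$ then satisfies the hypothesis of Lemma \ref{SMALL}, which provides $x$ and $\varepsilon$. For large $k$ put
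$$
M=M_k, \qquad m=3M-2, \qquad \tilde h=h+\varepsilon^Mq_m .
$$
By (\ref{SUB}), $\tilde h\in\cU$. The measures $d\mu=h\,d\mu_0$ and $d\tilde\mu=\tilde h\,d\mu_0$ have the same moments up to degree $m-1$, and their moments of degree $m$ differ by $\varepsilon^M/\kappa_m$.

Take $h_i\in\cG_n$ with $h_i\to\tilde h$. The linear systems which determine $P_0,\dots,P_k$ involve only moments of degree less than $m$. They are nonsingular for $h$, by positivity of $\mu$ and Lemma \ref{UNIQ}. Hence the polynomials of level $k$ for $h_i$ converge to $P_k$. The rules of level $k+1$ for $h_i$ have their nodes in $[-1,1]$, and positive coefficients with bounded sum. Along a subsequence they converge to a rule for $\tilde\mu$ as in Lemma \ref{RIGID}. That lemma gives
$$
\frac{\varepsilon^M}{\kappa_m}\leq C_x\,\mu([-1,1])\,\varepsilon^{3M}2^{-3M}.
$$
On the other hand, Chebyshev's extremal property and (\ref{SUB}) give $\kappa_m\leq2^{m-1}\|q_m\|_\infty\leq2^{3M}\varepsilon^{-M}$ for large $k$. Together these imply $1\leq C_x\,\mu([-1,1])\,\varepsilon^M$ for all large $k$, which is impossible.
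\end{proof}

If $\mu_0$ is a Jacobi measure, then $\|q_m\|_\infty$ grows at most polynomially \cite[\S7.32]{Sz}. By Markov's inequality, (\ref{SUB}) holds in $C^N[-1,1]$ for every $N$, and in $C^\infty[-1,1]$. To come closer to analyticity, take numbers $\sigma_j\geq0$ and consider the Banach space
$$
X_\sigma=\Bigl\{h=\sum_{j\geq0}h_jT_j:\ \|h\|_\sigma=\sum_{j\geq0}|h_j|\,e^{\sigma_j}<\infty\Bigr\}.
$$
On this scale Theorems \ref{MAIN} and \ref{GENERIC} complement each other exactly.

\begin{cor}\label{DICH}
Suppose that $\sigma_j/j$ has a limit $\sigma$, and consider the weights $\sqrt{1-x^2}\,h(x)$ with $h\in X_\sigma$ strictly positive.
\begin{itemize}
\item[(i)] If $\sigma>0$, then for every $h$ all sufficiently large Gauss rules have infinite Patterson sequences.
\item[(ii)] If $\sigma=0$, then for a residual set of $h$ no Gauss rule has an infinite Patterson sequence.
\end{itemize}
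\end{cor}

\begin{proof}
If $\sigma>0$, the elements of $X_\sigma$ are analytic on $[-1,1]$, and Theorem \ref{MAIN} applies. If $\sigma=0$, then
$$
\|q_m\|_\sigma\leq2(m+1)\,\|q_m\|_\infty\max_{j\leq m}e^{\sigma_j}=e^{o(m)},
$$
and Theorem \ref{GENERIC} applies.
\end{proof}

\begin{rem}
Polynomials are dense in $C[-1,1]$ and $\cG_n$ is nowhere dense. So for every $n$ there is a positive polynomial $h$ for which the sequence of the $n$-point Gauss rule is finite. Thus $n_0$ in Theorem \ref{MAIN} cannot be chosen independently of $h$.

Theorem \ref{GENERIC} also applies to $d\mu_0=dx$. Whatever the answer for the Legendre weight may be, there are weights arbitrarily close to it in $C^\infty$ for which Patterson's process breaks down from every Gauss rule.
\end{rem}

\end{document}
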